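\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\arr}{\longrightarrow}
\newcommand{\B}{\mathsf{B}}
\newcommand{\VB}{\mathcal{V}(\mathsf{B})}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\autxs}{\mathop{\mathrm{Aut}}(X^*)}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{examp}[theorem]{Example}

\title{Self-similar groups, automatic matrices in arbitrary bases, and
Higman--Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\section{Introduction}

Finite automata are used both to define automorphisms of rooted trees
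and to compute the terms of sequences. Grigorchuk, Leonov,
Nekrashevych, and Sushchansky~\cite{glns} connected these two uses
through linear representations. Let $X$ be an alphabet of $d\ge 2$
letters, let $\Bbbk$ be a field, and let $\B$ be an ordered basis of
$\Bbbk^X$ that starts with the constant function $\unit$. Tensor
products of elements of $\B$ form a basis of the space of locally
constant functions on the Cantor set $X^\omega$. Every homeomorphism
$\psi$ of $X^\omega$ is thus represented by an infinite matrix
$A_\psi$. The main theorem of~\cite{glns} says that, for a
\emph{finite} field $\Bbbk$, an automorphism $g$ of the tree $X^*$ is
finite-state if and only if $A_g$ is automatic \emph{in base $d$}. The
same is proved there for homeomorphisms.

In this article we remove the restrictions on the field and on the
numeration base. For every field, every $\B$, and every $q\ge 2$, we
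find all homeomorphisms whose matrices are $q$-regular in the sense of
Allouche and Shallit~\cite{as:regular}. Over a finite field,
$q$-regular means $q$-automatic.

If $q$ and $d$ are powers of the same integer, then these are again
the finite-state homeomorphisms (Theorem~\ref{th:dependent}). This is
the easy case. The word ``regular'' can be replaced here by
``automatic'' exactly when the values of the functions from $\B$ lie
in a finite field (Proposition~\ref{pr:finitefield}).

Our main result, Theorem~\ref{th:main}, treats all the other bases.
\emph{If $q$ and $d$ are multiplicatively independent, then $A_\psi$
is $q$-regular if and only if $\psi$ belongs to an explicit group
$\VB$, and in that case $A_\psi$ is automatic in every base.} The
group $\VB$ is a R\"over--Nekrashevych
group~\cite{roever,nek:bim}. It is generated by a Higman--Thompson
group and a self-similar group $\Gamma_\B$, which is finite cyclic,
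infinite cyclic, or infinite dihedral. In particular, automaticity of
$A_g$ in any base forces $g$ to be finite-state. We also find all $\B$
for which $\Gamma_\B$ is infinite. They are close relatives of the
basis in which, as observed in~\cite{glns}, the adding machine is a
Jordan cell.

At the end of the article we turn to generating series. If $\Bbbk$ is
finite and $d$ is a power of its characteristic, then the series of
$A_\psi$ is algebraic for every finite-state $\psi$, by~\cite{glns}
and the two-dimensional form of Christol's theorem. We show that
whenever $d$ is not a power of the characteristic, the series is
algebraic exactly for $\psi\in\VB$, and is then rational. In
characteristic zero it is not even D-finite for the other
homeomorphisms (Theorem~\ref{th:series}). For example, Thompson's
group $V$ is exactly the set of homeomorphisms of $\{0,1\}^\omega$
whose matrices in the complex Walsh basis have D-finite generating
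series.

Let us mention the related work. Bacher~\cite{bacher} showed that
finite-state tree automorphisms give recurrence matrices over any
field, which is essentially one implication of
Theorem~\ref{th:dependent}. Anashin~\cite{anashin} and Grigorchuk and
Savchuk~\cite{gs} characterized finite-state maps by automaticity, in
base $d$, of their reduced van der Put coefficients. The model for
Theorem~\ref{th:main} is Cobham's theorem~\cite{cobham}, with its
extensions by Sem\"enov~\cite{semenov} and Bell~\cite{bell}. Those
theorems assume automaticity or regularity in two bases. We assume it
in one base only, and let $\psi$ be arbitrary. The role of the second
base is played by the fact that $\psi$ preserves products of
functions. The use of first-order definable sets in such problems
comes from~\cite{bhmv,mv}, and the growth bound for synchronized
functions comes from~\cite{carpimaggi}; see also~\cite{asy}. For
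D-finite series we rely on a theorem of Bell, Chen, Nguyen, and
Zannier~\cite{bcnz}.

\section{Matrices of homeomorphisms}

\subsection{Rooted trees and self-similar bases}

We write $X^*$ for the tree of finite words and $X^\omega$ for the
space of infinite words $x_0x_1\ldots$, equipped with the uniform
Bernoulli measure. A word $v\in X^*$ also denotes the map
$w\mapsto vw$ of $X^\omega$. Thus, for $\phi:X^\omega\arr X^\omega$,
the composition $\phi v$ is the map $w\mapsto\phi(vw)$. The
\emph{sections} of $g\in\autxs$ are given by $g(vw)=g(v)g|_v(w)$. A
subgroup of $\autxs$ is \emph{self-similar} if it is closed under
taking sections.

Let $\phi:X^\omega\arr X^\omega$ be continuous. For words $u,v$ of
equal length, define a partial map $\phi_{u,v}$ by letting
$\phi_{u,v}(w)=w'$ when $\phi(vw)=uw'$. We call $\phi$
\emph{finite-state} if there are finitely many such partial maps. For
tree automorphisms this is the usual notion. Finite-state
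homeomorphisms are the synchronously automatic homeomorphisms
of~\cite[Section~4.5]{glns}, and they form a group.

Fix a \emph{marked basis} $\B$, that is, an ordered basis
$e_0=\unit,e_1,\ldots,e_{d-1}$ of $\Bbbk^X$. For
$j=j_0+j_1d+j_2d^2+\cdots$ with $0\le j_n<d$, put
\[e_j(x_0x_1\ldots)=e_{j_0}(x_0)e_{j_1}(x_1)\cdots.\]
These functions form a basis of the algebra $C(X^\omega,\Bbbk)$ of
locally constant functions. Let $E_t$ be the span of
$e_0,\ldots,e_{t-1}$. Then $V_n=E_{d^n}$ is the subalgebra of
functions of the first $n$ letters. For $i<d^n$, $I\ge 0$, and
$v\in X^n$ we have
\begin{equation}\label{eq:product}
e_{i+d^nI}=e_i\,e_{d^nI},\qquad e_{i+d^nI}(vw)=e_i(v)e_I(w).
\end{equation}
Write the characteristic function of $vX^\omega$ as
$\delta_v=\sum_{i<d^n}\delta_v[i]e_i$. The coefficient $\delta_v[i]$
is the product of the coefficients $\delta_{x_m}[i_m]$, where $x_m$
are the letters of $v$ and $i_m$ are the digits of $i$.

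The matrix $M_\phi$ of a continuous map $\phi$ is defined by
\[e_j\circ\phi=\sum_{i\ge 0}M_\phi(i,j)e_i.\]
The matrix used in~\cite{glns} for a homeomorphism $\psi$ is
$A_\psi=M_{\psi^{-1}}$. All the classes of homeomorphisms in our
theorems are groups, so we may, and will, work with $M_\psi$ in the
proofs.

By~\eqref{eq:product}, for $v\in X^n$ and $i<d^n$,
\begin{align}
M_{\phi v}(I,j)&=\sum_{i'<d^n}e_{i'}(v)M_\phi(i'+d^nI,j),\label{eq:restrict}\\
M_\phi(i+d^nI,j)&=\sum_{u\in X^n}\delta_u[i]M_{\phi u}(I,j).\label{eq:glue}
\end{align}
If $e_j\circ\phi\in V_n$, then for $i<d^n$ and any $w\in X^\omega$,
\begin{equation}\label{eq:entry}
M_\phi(i,j)=\sum_{v\in X^n}\delta_v[i]\,e_j(\phi(vw)).
\end{equation}
Hence all entries of $M_\phi$ lie in the ring $R_\B$ generated by the
finitely many elements $e_i(x)$ and $\delta_x[i]$, where $x\in X$ and
$i<d$.

\subsection{Regular matrices}

\begin{defi}
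Let $q\ge 2$. The \emph{$q$-kernel} of an infinite matrix $M$ is the
set of its decimations
\[\bigl(M(i+q^nI,\,j+q^nJ)\bigr)_{I,J\ge 0},\qquad n\ge 0,\quad 0\le i,j<q^n.\]
The matrix is \emph{$q$-automatic} if this set is finite, and
\emph{$q$-regular} if its span over $\Bbbk$ is finite-dimensional.
\end{defi}

The elements of a finite-dimensional space of matrices are determined
by finitely many of their entries. Therefore a matrix is $q$-automatic
if and only if it is $q$-regular and its entries take finitely many
values. Also, $q$-regularity is equivalent to $q^a$-regularity for
every $a\ge 1$, since the $q$-kernel contains the $q^a$-kernel and is
the union of its images under finitely many linear maps. Recall that
$q$ and $d$ are \emph{multiplicatively dependent} if $q^a=d^n$ for
some $a,n\ge 1$.

\begin{theorem}\label{th:dependent}
Let $\Bbbk$ be any field, and let $q$ and $d$ be multiplicatively
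dependent. A continuous map $\phi$ is finite-state if and only if
$M_\phi$ is $q$-regular.
\end{theorem}

\begin{proof}
We may take $q=d$. Let $L_{u,v}$ be the operator sending
$f\in C(X^\omega,\Bbbk)$ to $f\circ\phi_{u,v}$, extended by zero.
Under the identification
$C(X^\omega,\Bbbk)=V_n\otimes C(X^\omega,\Bbbk)$ we have
\[(\delta_u\otimes f)\circ\phi=\sum_{v\in X^n}\delta_v\otimes L_{u,v}f.\]
So the $L_{u,v}$ are the blocks of the operator $f\mapsto f\circ\phi$
with respect to the basis $\{\delta_v\}$ of $V_n$.
By~\eqref{eq:product}, its blocks with respect to the basis $\{e_i\}$
are the decimations of $M_\phi$. Consequently, the span of the
$d$-kernel is the span of the matrices of all $L_{u,v}$.

If $\phi$ is finite-state, this span is finite-dimensional.
Conversely, suppose that it has dimension $m<\infty$. The functionals
$L\mapsto(L\delta_z)(w)$, for $z\in X^*$ and $w\in X^\omega$, separate
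operators, so some $m$ of them separate the elements of the span. They
take only the values $0$ and $1$ on the $L_{u,v}$. Hence there are at
most $2^m$ operators $L_{u,v}$, and each of them determines its
partial map.
\end{proof}

The next proposition shows that passing to regular matrices is
necessary.

\begin{proposition}\label{pr:finitefield}
The matrices of all finite-state automorphisms of $X^*$ are
$d$-automatic if and only if the field $\Bbbk_0$ generated by the
values $e_i(x)$ is finite.
\end{proposition}

\begin{proof}
If $\Bbbk_0$ is finite, apply Theorem~\ref{th:dependent}. Conversely,
suppose that all these matrices are automatic. Let $Z$ consist of zero
and the roots of unity of $\Bbbk_0$. It is finite, as $\Bbbk_0$ is
finitely generated.

Let $h\in\autxs$ have trivial sections on level $n$, and let $H$ be
its matrix on $V_n$. Applying $h$ to each consecutive block of $n$
letters defines a finite-state automorphism, whose matrix on $V_{nm}$
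is $H^{\otimes m}$. Its entries include all powers of the entries of
$H$. Hence all entries of $H$ lie in $Z$.

Choose a non-trivial permutation $\sigma$ of $X$, and $I,J<d$ such
that the coefficient $\lambda$ of $e_I$ in $e_J\circ\sigma-e_J$ is
non-zero. For $S\subset X^n$, let $h_S$ apply $\sigma$ to the letter
$x_n$ when $x_0\ldots x_{n-1}\in S$, and change nothing else. For
$i,j<d^n$, the entry $(i+d^nI,j+d^nJ)$ of $M_{h_S}-1$ is
\begin{equation}\label{eq:subsetsum}
\lambda\sum_{v\in S}\delta_v[i]e_j(v).
\end{equation}
These sums therefore lie in $Z\cup(Z-1)$.

Suppose that the characteristic is zero. The coefficients
$\delta_x[1]$ have sum zero and do not all vanish, so at least two are
non-zero. For $j=0$ and $i=1+d+\cdots+d^{n-1}$, at least $2^n$ words
$v$ then give a non-zero term in~\eqref{eq:subsetsum}. In a
torsion-free abelian group, a list of $N$ non-zero elements has more
than $N$ subset sums. This is a contradiction for large $n$.

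So the characteristic is positive, and $Z$ is a finite field
containing $\lambda$. Taking $n=1$ and $S=\{x\}$, we get
$\delta_x[i]e_j(x)\in Z$. Choose $i$ with $\delta_x[i]\ne 0$ and
divide by the same expression for $j=0$. This gives $e_j(x)\in Z$.
\end{proof}

\section{Affine maps}

\subsection{The power series of a point}

For $x\in X$ and $w=x_0x_1\ldots\in X^\omega$, put
\[P_x(T)=\sum_{i<d}e_i(x)T^i,\qquad
\Delta_w(T)=\sum_{j\ge 0}e_j(w)T^j=\prod_{n\ge 0}P_{x_n}(T^{d^n}).\]
The polynomials $P_x$ have constant term $1$ and form a basis of the
space of polynomials of degree less than $d$. Hence they form a basis
of $K=\Bbbk((T))$ over $K_d=\Bbbk((T^d))$. We will also use that
$\Bbbk(T)\cap\Bbbk((T^m))=\Bbbk(T^m)$. Put
\[\nu(w,w')=\ord_T(\Delta_w-\Delta_{w'}),\qquad
\Omega=\{Jd^n\;:\;J=1,\ldots,d-1,\ n\in\Z\}.\]
If the longest common prefix of $w$ and $w'$ has length $n$, then
$\nu(w,w')=Jd^n$ with $1\le J<d$. The value $1$ is attained, because
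$e_1$ is not constant. Every compact subset of $(0,\infty)$ contains
only finitely many points of $\Omega$.

\begin{defi}
A map $\phi:X^\omega\arr X^\omega$ is \emph{affine} if
\[\Delta_{\phi(w)}(T)=F(T)\Delta_w(cT^r)\qquad\text{for all }w\in X^\omega,\]
for some $F\in 1+T\Bbbk[[T]]$, $c\in\Bbbk^\times$, and integer
$r\ge 1$. We write $\phi=(F,c,r)$ and call $r$ the \emph{degree} of
$\phi$. The map is \emph{rational affine} if moreover $F\in\Bbbk(T)$.
\end{defi}

If $R_i(T)=\sum_jM_\phi(i,j)T^j$ are the series of the rows of
$M_\phi$, then
\begin{equation}\label{eq:rows}
\Delta_{\phi(w)}=\sum_ie_i(w)R_i.
\end{equation}
So $\phi=(F,c,r)$ means that $R_i=(cT^r)^iF$ for all $i$. In
particular, $\phi$ determines the triple. Such matrices are a variant
of Riordan arrays~\cite{riordan}. Affine maps compose by the rule
\begin{equation}\label{eq:composition}
(F_1,c_1,r_1)(F_2,c_2,r_2)=
\bigl(F_1(T)F_2(c_1T^{r_1}),\ c_1^{r_2}c_2,\ r_1r_2\bigr).
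\end{equation}
A letter $x$ is the rational affine map $(P_x,1,d)$.

\begin{lemma}\label{lem:affine}
Let $\phi$ be an affine map of degree $r$, and let $d_0$ be the least
positive integer of which $d$ is a power.
\begin{enumerate}
\item We have $\nu(\phi(w),\phi(w'))=r\nu(w,w')$. The map $\phi$ is
continuous and injective, and $r$ is a power of $d_0$.
\item If $r\le d^n$, the image of $\phi$ is a union of $d^n/r$
cylinders of level $n$. In particular, it has measure $1/r$. If
$r\ge d^n$, it lies in one cylinder of level $n$.
\item If $\phi'$ is affine of degree $r'$ and its image lies in that
of $\phi$, then $\phi^{-1}\phi'$ is affine of degree $r'/r$. It is
rational affine if $\phi$ and $\phi'$ are.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula for $\nu$ is immediate, and gives continuity and
injectivity. Applied to the iterates of $\phi$, it gives
$r^a\in\Omega$ for all $a\ge 1$. Two of these numbers have the same
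digit $J$, so $r^a=d^n$ for some $a\ge 1$ and $n\ge 0$. This proves~(1).

If $r\le d^n$, then $r$ divides $d^n$. Since $R_i=(cT^r)^iF$, the
first $d^n$ columns of $M_\phi$ have rank $d^n/r$. This rank is the
number of cylinders of level $n$ that meet the image. The same count
on deeper levels shows that all their subcylinders meet the image. The
image is closed, so it is their union. The last assertion of~(2)
follows from the formula for $\nu$.

In~(3), let $\phi=(F,c,r)$ and $\phi'=(F',c',r')$. Comparing measures,
we get $r\le r'$, so $r$ divides $r'$. We have
\[\Delta_{\phi^{-1}\phi'(w)}(cT^r)=\frac{F'(T)}{F(T)}\Delta_w(c'T^{r'}).\]
Hence $F'/F$ is a series in $T^r$, and it remains to take $cT^r$ as a
new variable.
\end{proof}

\subsection{Affine automorphisms of the tree}

By Lemma~\ref{lem:affine}, the affine maps of degree one form a
self-similar subgroup $\widehat\Gamma_\B$ of $\autxs$. The rational
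ones form a self-similar subgroup $\Gamma_\B$. If $h=(F,c,1)$, then
$h|_x=(F_x,c^d,1)$, where
\begin{equation}\label{eq:section}
F(T)P_x(cT)=P_{h(x)}(T)F_x(T^d).
\end{equation}

We call the elements with $c=1$ \emph{translations}, and identify
their group $\mathcal{T}$ with a subgroup of $1+T\Bbbk[[T]]$. Let
$\mu_\B$ be the group of all $\zeta\in\Bbbk^\times$ such that the
substitution $T\mapsto\zeta T$ permutes the polynomials $P_x$. It acts
faithfully on $X$, so it is finite, hence cyclic. Each
$\zeta\in\mu_\B$ defines a \emph{rotation} $(1,\zeta,1)$, which acts
on the letter $x_n$ as $\zeta^{d^n}$.

Write $\ell_a=1+aT$.

\begin{defi}
The basis $\B$ is \emph{binomial} if $\Bbbk$ has characteristic $p>0$,
the number $d$ is a power of $p$, and
\[\{P_x\;:\;x\in X\}=\{\ell_\alpha^i\ell_\beta^{d-1-i}\;:\;0\le i<d\}\]
for distinct $\alpha,\beta\in\Bbbk$ with
$\{\alpha^d,\beta^d\}=\{\alpha,\beta\}$. We then put
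$U=\ell_\alpha/\ell_\beta$.
\end{defi}

For a binomial basis, $R_\B$ is a finite field, and the polynomials
$P_x(T^{d^n})$ are, in some order, the polynomials
$(\ell_\beta^{d-1}U^i)^{d^n}$. Since $\sum_n(d-1)d^n=-1$ in the ring
$\Z_p$ of $p$-adic integers,
\begin{equation}\label{eq:binomial}
\{\Delta_w\;:\;w\in X^\omega\}=\{\ell_\beta^{-1}U^z\;:\;z\in\Z_p\}.
\end{equation}
(For $\beta=0$, $\alpha=1$ this is the familiar Amice transform of
point masses, reduced modulo $p$.) It follows that
$\mathcal{T}=\{U^z:z\in\Z_p\}$. Let $w_0$ be the point with
$\Delta_{w_0}=\ell_\beta^{-1}$. Then every affine map $\phi=(F,c,r)$
satisfies
\begin{equation}\label{eq:Fbinomial}
F(T)=\ell_\beta(cT^r)\Delta_{\phi(w_0)}(T).
\end{equation}

\begin{theorem}\label{th:gamma}
If $\B$ is not binomial, then $\widehat\Gamma_\B=\Gamma_\B=\mu_\B$. If
$\B$ is binomial, then $\widehat\Gamma_\B=\mathcal{T}\rtimes\mu_\B$
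and $\Gamma_\B=\langle U\rangle\rtimes\mu_\B$. The last group is
infinite dihedral if $\beta=-\alpha$, and infinite cyclic otherwise.
\end{theorem}

\begin{proof}
We will use the following notation. A rational function $G$ with
$G(0)=1$ factors over the algebraic closure as
$\prod_{a\ne 0}\ell_a^{m_a(G)}$. Define $m_0(G)$ so that
$\sum_am_a(G)=0$. In characteristic $p$, all $m_a(G)$ are divisible by
$p^n$ if and only if $G$ is a series in $T^{p^n}$.

\emph{Step 1: if $\mathcal{T}\ne 1$, then $\B$ is binomial.}
Let $Q$ be the image of $\mathcal{T}$ in $K^\times/K_d^\times$. The
classes of the $P_x$ in this quotient are distinct.
By~\eqref{eq:section}, $Q$ permutes them by multiplication. This
action is free, so $|Q|$ divides $d$.

Let $m$ be the exponent of $Q$. Let $m'$ be the largest power of the
characteristic dividing $m$, with $m'=1$ in characteristic zero.
Choose $F\in\mathcal{T}\setminus\{1\}$ with $\ord_T(F-1)$ minimal. The
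translation $F^m$ acts trivially on $X$, so $F^m=F'(T^d)$ for some
$F'\in\mathcal{T}$. Then
\[d\,\ord_T(F'-1)=m'\ord_T(F-1).\]
Minimality gives $m'\ge d$. Hence the characteristic $p$ is positive,
$d$ is a power of $p$, and $Q$ is cyclic of order $d$.

Label the letters by $\Z/d\Z$ so that $P_x\equiv P_0G^x$ modulo
$K_d^\times$, where $G=P_1/P_0$ has order $d$ modulo $K_d^\times$.
Some $m_a(G)$ is then prime to $p$. As their sum is zero, this holds
for at least two values $a=\alpha,\beta$. Put $n_x(a)=m_a(P_x)$ for
$a\ne 0$ and $n_x(0)=d-1-\deg P_x$. Then
\[n_x(a)\ge 0,\qquad\sum_an_x(a)=d-1,\qquad
n_x(a)\equiv n_0(a)+x\,m_a(G)\pmod d.\]
As $x$ varies, each of $n_x(\alpha)$ and $n_x(\beta)$ runs through
$0,\ldots,d-1$. Together they contribute $d(d-1)$, which is the whole
of $\sum_{x,a}n_x(a)$. So after relabeling,
$P_x=\ell_\alpha^x\ell_\beta^{d-1-x}$ for $0\le x<d$. The linear
coefficients of $P_{d-1}$ and $P_0$ show that $\alpha,\beta\in\Bbbk$.

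Now $Q$ is generated by the class of $U=\ell_\alpha/\ell_\beta$.
Comparing the numbers $m_a$ modulo $d$, we see that
\begin{equation}\label{eq:twopoints}
a\ne a'\text{ and }\ell_a/\ell_{a'}\in\mathcal{T}
\quad\text{imply}\quad\{a,a'\}=\{\alpha,\beta\}.
\end{equation}
Take $F\in\mathcal{T}$ in the class of $U$. Then $FP_0=P_1F_0(T^d)$
and $FP_{d-1}=P_0F_{d-1}(T^d)$, so $(F_{d-1}/F_0)(T^d)=U^d$. This
means that $\ell_{\alpha^d}/\ell_{\beta^d}\in\mathcal{T}$.
By~\eqref{eq:twopoints}, the basis is binomial.

\emph{Step 2: non-binomial bases.}
Here $\mathcal{T}=1$, so $h=(F,c,1)$ is determined by $c$. In
particular, all the series $F_x$ in~\eqref{eq:section} are equal.
Multiplication by $F(T)/F_x(T^d)$ then preserves the space of
polynomials of degree less than $d$. This quotient is therefore
constant, and equal to $1$. So $c\in\mu_\B$, and $h$ is the rotation
by $c$.

\emph{Step 3: binomial bases.}
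For $h=(F,c,1)$, the conjugate $hUh^{-1}$ is the translation $U(cT)$.
By~\eqref{eq:twopoints}, $\{c\alpha,c\beta\}=\{\alpha,\beta\}$. Thus
either $c=1$, or $c=-1$ and $\beta=-\alpha$. These values of $c$ do
belong to $\mu_\B$, so $\widehat\Gamma_\B=\mathcal{T}\rtimes\mu_\B$.
When $\beta=-\alpha$, the rotation by $-1$ inverts $U$.

Finally, suppose that $U^z$ is rational. If $z_n\in\Z$ and
$z_n\equiv z\pmod{p^n}$, then $U^{z-z_n}$ is a series in $T^{p^n}$.
Hence $m_\alpha(U^z)\equiv z\pmod{p^n}$ for all $n$, and $z\in\Z$.
\end{proof}

\subsection{Higman--Thompson groups}

If $d$ is a perfect power, there may be affine maps of degree strictly
between $1$ and $d$. They come from a smaller alphabet.

\begin{proposition}\label{pr:root}
There are integers $r,s\ge 1$ with $r^s=d$, an alphabet $Y$ of $r$
letters, and an identification of $X^\omega$ with $Y^\omega$ by a
homeomorphism, with the following properties. The affine maps are
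exactly the maps $\mathbf{y}h$, for $\mathbf{y}\in Y^*$ and
$h\in\widehat\Gamma_\B$. The map $\mathbf{y}h$ has degree
$r^{|\mathbf{y}|}$, and it is rational affine if and only if
$h\in\Gamma_\B$. If $r=d$, one can take $Y=X$ with the identity
identification.

For every affine map $(F,c,r')$, the element $c$ is a root of unity.
If $\B$ is not binomial, then $F$ is a polynomial.
\end{proposition}

\begin{proof}
The set $S$ of degrees of affine maps is closed under products and
contains $1$ and $d$. Let $\phi$ have degree $\rho\le d^n$. By
Lemma~\ref{lem:affine}, $\phi^{-1}u$ is affine of degree $d^n/\rho$
for a suitable $u\in X^n$. If $\rho_1\le\rho_2\le d^n$ belong to $S$,
it follows that
\[\frac{\rho_2}{\rho_1}=\frac{d^n}{\rho_1\cdot(d^n/\rho_2)}\in S.\]
So $S$ consists of the powers of its least element $r>1$, and $d=r^s$.

Choose an affine map $\phi$ of degree $d/r$, taking the identity if
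$r=d$. If $r<d$ and $\B$ is binomial, compose $\phi$ with a
translation so that it fixes $w_0$. It is then rational affine,
by~\eqref{eq:Fbinomial}. The image of $\phi$ is
$\bigcup_{y\in Y}yX^\omega$ for a set $Y\subset X$ of $r$ letters. The
maps $\phi_y=\phi^{-1}y$ have the form $(F_y,c,r)$ with a common $c$,
and their images partition $X^\omega$.

The images of the $r^a$ compositions $\phi_{y_1}\cdots\phi_{y_a}$ also
partition $X^\omega$. Each lies in one class of the equivalence
relation $\nu(w,w')\ge r^a$. There are at least $r^a$ classes, since
all functions from $E_{r^a}$ are constant on them. So the images are
exactly the classes. This identifies $X^\omega$ with $Y^\omega$ in
such a way that $\phi_y$ appends the prefix $y$. The image of any
affine map of degree $r^a$ lies in one class. By
Lemma~\ref{lem:affine}(3), that map is
$\phi_{y_1}\cdots\phi_{y_a}h$ with $h\in\widehat\Gamma_\B$.

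For a binomial basis the $\phi_y$ are rational affine by construction.
Let us show that for a non-binomial basis the $F_y$ are polynomials.
Let $\tau$ be the substitution $T\mapsto cT^r$. A composition of $s$
maps $\phi_y$ has degree $d$, so it equals $xh$ for a letter $x\in X$
and a rotation $h$. All letters occur in this way. Hence the products
\[F_{y_0}\cdot\tau F_{y_1}\cdots\tau^{s-1}F_{y_{s-1}}\]
are exactly the $d$ polynomials $P_x$. In particular, the $F_y$ are
linearly independent and their ratios are rational. Write $F_y=GQ_y$,
where $G(0)=1$ and the polynomials $Q_y$ have no common factor. Their
maximal degree $m$ is at least $r-1$.

Put $H=G\cdot\tau G\cdots\tau^{s-1}G$. The polynomials
$Q_{y_0}\cdot\tau Q_{y_1}\cdots\tau^{s-1}Q_{y_{s-1}}$ have no common
zero in the algebraic closure, and their products with $H$ are the
$P_x$. So $H$ is a polynomial, and
\[\deg H+m(1+r+\cdots+r^{s-1})\le d-1.\]
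Thus $H=1$. Since $\ord_T(H-1)=\ord_T(G-1)$, we get $G=1$, as
required. The assertions on rationality and on $F$ now follow
from~\eqref{eq:composition}, Lemma~\ref{lem:affine}(3), and
Theorem~\ref{th:gamma}.

Finally, some iterate of an affine map $(F,c,r')$ has degree $d^n$. It
equals $uh$ for $u\in X^n$ and $h\in\widehat\Gamma_\B$.
By~\eqref{eq:composition} and Theorem~\ref{th:gamma}, a positive power
of $c$ lies in $\mu_\B$.
\end{proof}

\begin{defi}
Let $\VB$ be the set of homeomorphisms $\psi$ of $X^\omega$ such that
$\psi v$ is rational affine for all sufficiently long words $v$.
\end{defi}

By Proposition~\ref{pr:root}, for $h\in\Gamma_\B$ and $y\in Y$ we have
$hy=y'h'$ with $y'\in Y$ and $h'\in\Gamma_\B$. So $\Gamma_\B$ is also
self-similar over $Y$. The same proposition shows that $\VB$ consists
of the homeomorphisms of $Y^\omega$ given by finitely many rules
\[\mathbf{y}w\mapsto\mathbf{y}'h(w),\qquad
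\mathbf{y},\mathbf{y}'\in Y^*,\quad h\in\Gamma_\B.\]
In other words, $\VB$ is the R\"over--Nekrashevych group
$\mathcal{V}_r(\Gamma_\B)$ of~\cite{nek:bim}, generated by the
Higman--Thompson group $\mathcal{V}_r$ and by $\Gamma_\B$. If $d$ is
not a perfect power, it is $\mathcal{V}_d(\Gamma_\B)$ in its usual
action on $X^\omega$. In all cases, $g\in\autxs$ belongs to $\VB$ if
and only if all its sections on some level belong to $\Gamma_\B$.

\section{Independent bases}

\subsection{Definable sets}

A subset of $\N^m$, where $\N=\{0,1,\ldots\}$, is
\emph{$q$-recognizable} if the base-$q$ expansions of its elements,
read in parallel, form a regular language. A matrix is $q$-automatic
if and only if it has finitely many level sets and they are all
$q$-recognizable~\cite[Chapter~14]{as:book}. We use the following
standard theorem~\cite{bhmv} without further mention: \emph{a relation
defined by a first-order formula from addition and $q$-recognizable
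relations is $q$-recognizable.} Such formulas can use the order,
congruences to a fixed modulus, and multiplication by fixed rational
numbers.

\begin{proposition}\label{pr:easy}
If $\phi$ is rational affine, or $\phi\in\VB$, then $M_\phi$ is
automatic in every base, and $\sum M_\phi(i,j)\xi^i\eta^j$ is a
rational function.
\end{proposition}

\begin{proof}
Let $\phi=(F,c,r)$ be rational affine, and write $F=\sum a_nT^n$. By
Proposition~\ref{pr:root}, $c$ is a root of unity, and $F$ is either a
polynomial or a rational function over a finite field. So $(a_n)$ is
eventually periodic. The matrix $M_\phi(i,j)=c^ia_{j-ri}$, where
$a_n=0$ for $n<0$, thus has finitely many level sets, all definable
from addition alone. Its series is $F(\eta)/(1-c\xi\eta^r)$. Both
properties pass to elements of $\VB$ by~\eqref{eq:glue}.
\end{proof}

For the rest of this section, $q$ and $d$ are multiplicatively
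independent, unless stated otherwise. We recall two consequences of
the pumping lemma; for the first see~\cite{carpimaggi,asy}.

\begin{lemma}\label{lem:pumping}
\begin{enumerate}
\item If a partial function $f:\N\arr\N$ has a $q$-recognizable graph,
then $f(t)\le C(t+1)$ for some constant $C$.
\item If $S\subset\N$ is infinite and $q$-recognizable, and
$0<a<a'$, then $S$ meets the interval $(ad^n,a'd^n)$ for infinitely
many $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the expansion of $f(t)$ exceeds that of $t$ in length by more than
the number of states, then pumping its leading part gives a second
value of $f$ at $t$. This proves~(1).

In~(2), pumping gives elements $\lambda q^{km}+\lambda'$ of $S$ for
all $m\ge 0$, with fixed $k\ge 1$ and $\lambda>0$. Since $k\log_dq$ is
irrational, their logarithms to base $d$ visit every interval modulo
$1$ infinitely often.
\end{proof}

\begin{lemma}\label{lem:recurrence}
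Let $M$ be a $q$-automatic matrix over a finite field, let
$\rho\in\Omega$, and let $\kappa>0$ be rational. Suppose that for
every large $n$ there is $c_n\ne 0$ such that
\[M(i+d^n,j+\rho d^n)=c_nM(i,j)\qquad(i\ge 0,\ 0\le j<\kappa d^n).\]
Then for every large $n$ there is $c\ne 0$ such that
$M(i+d^n,j+\rho d^n)=cM(i,j)$ for all $i,j\ge 0$.
\end{lemma}

\begin{proof}
Consider the positive integers $t$ with $\rho t\in\Z$. Let $L(t)$ be
the supremum of the integers $L\ge 0$ such that, for some $c\ne 0$,
\[M(i+t,j+\rho t)=cM(i,j)\qquad(i\ge 0,\ 0\le j<L).\]
If $L(t)=\infty$, then one $c$ serves for all $j$, since the field is
finite. Comparing the shifts by $t<t'$, we get
\begin{equation}\label{eq:difference}
L(t'-t)\ge\min\{L(t'),\ L(t)-\rho(t'-t)\}.
\end{equation}

Suppose that $L$ is everywhere finite. Its graph is $q$-recognizable,
so $L(t)\le C(t+1)$. The set $\{t:L(t)\ge\kappa t\}$ is
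$q$-recognizable and contains all large powers of $d$. By
Lemma~\ref{lem:pumping}(2), for every $\varepsilon>0$ it contains some
$t'\in(d^n,(1+\varepsilon)d^n)$ with $n$ arbitrarily large.
Then~\eqref{eq:difference} gives
\[(\kappa-\rho\varepsilon)d^n\le L(t'-d^n)\le C(\varepsilon d^n+1),\]
which is impossible for small $\varepsilon$ and large $n$.

So $L(t_0)=\infty$ for some $t_0$, and hence $L(t+t_0)=L(t)$ for all
$t$. For every large $n$ there are infinitely many $n'$ with
$d^{n'}\equiv d^n\pmod{t_0}$. As $L(d^{n'})\ge\kappa d^{n'}$, we get
$L(d^n)=\infty$.
\end{proof}

\subsection{Slopes}

In this subsection $\Bbbk$ is finite, and $\psi$ is a homeomorphism
whose matrix $M_\psi$ is $q$-automatic. By~\eqref{eq:restrict}, every
$M_{\psi v}$ is $q$-automatic. For $t\ge 1$, put
\[f_v(t)=\min\{j\;:\;e_j\circ\psi v\notin E_t\}.\]
This is the first column of $M_{\psi v}$ with a non-zero entry in a
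row $i\ge t$. It exists, because composition with $\psi v$ maps
$C(X^\omega,\Bbbk)$ onto itself. The function $f_v$ is positive,
non-decreasing, and unbounded, and its graph is $q$-recognizable.

\begin{lemma}\label{lem:slope}
There is $\rho_v\in\Omega$ such that $f_v(t)=\rho_vt+O(1)$, and
$f_v(d^n)=\rho_vd^n$ for all large $n$.
\end{lemma}

\begin{proof}
Write $f=f_v$. Lemma~\ref{lem:pumping}(1), applied to $f$ and to
$j\mapsto\min\{t:f(t)>j\}$, shows that $f(t)/t$ stays in a compact
subset of $(0,\infty)$.

If $j$ has at least two non-zero digits in base $d$, then $e_j$ is a
product of two basis functions with smaller indices. Since $E_{d^n}$
is an algebra, $f(d^n)$ has only one non-zero digit. Thus
$f(d^n)/d^n\in\Omega$.

Suppose that $f(t)/t$ does not converge. Choose rationals $a<a'$
strictly between its lower and upper limits, with
$[a,a']\cap\Omega=\emptyset$. There are infinitely many $t$ such that
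$f(t)>a't$ and the next $t'>t$ with $f(t')/t'\notin[a,a']$ satisfies
$f(t')<at'$. By monotonicity, $t'>(a'/a)t$. So the $q$-recognizable
set
\[S=\{t\;:\;f(m)/m\in[a,a']\text{ for all }m\text{ with }t<m\le(a'/a)t\}\]
is infinite. By Lemma~\ref{lem:pumping}(2), there are $t\in S$ and $n$
with $t<d^n<(a'/a)t$. This contradicts $f(d^n)/d^n\in\Omega$.

So $f(t)/t$ has a positive limit $\rho$. The numbers $f(d^n)/d^n$ lie
in a finite subset of $\Omega$, hence are eventually equal to $\rho$.
In particular, $\rho$ is rational. If $|f(t)-\rho t|$ were unbounded,
then the least $t$ with $|f(t)-\rho t|\ge m$ would be $O(m)$, by
Lemma~\ref{lem:pumping}(1). This contradicts $f(t)-\rho t=o(t)$.
\end{proof}

We call $\sigma(v)=\rho_v/d^{|v|}\in\Omega$ the \emph{slope} of $\psi$
at $v$.

\begin{lemma}\label{lem:bounded}
The slopes $\sigma(v)$, $v\in X^*$, are bounded from above.
\end{lemma}

\begin{proof}
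For a fixed $m$, the block
$\bigl(M_\psi(i,j+Jq^m)\bigr)_{i,j<q^m}$ is determined by the entries
$(0,J)$ of the matrices in the $q$-kernel of $M_\psi$. So, as $J$
varies, it takes at most $N$ values, with $N$ independent of $m$. Let
$|v|=n$. By~\eqref{eq:restrict}, the blocks
\[D_J=\bigl(M_{\psi v}(I,j+Jq^m)\bigr)_{I<\lfloor q^m/d^n\rfloor,\ j<q^m}\]
also take at most $N$ values.

Let $\gamma_J$ be the index of the last non-zero row in the first
$(J+1)q^m$ columns of $M_{\psi v}$. By Lemma~\ref{lem:slope},
$\gamma_J=(J+1)q^m/\rho_v+O(1)$. If $\sigma(v)>N+1$, then for large
$m$ we have
\[\gamma_0<\gamma_1<\cdots<\gamma_N<\lfloor q^m/d^n\rfloor.\]
Then $\gamma_J$ is the last non-zero row of $D_J$ for $J\le N$, and
$D_0,\ldots,D_N$ are all distinct. Therefore $\sigma(v)\le N+1$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
For every word $v$ there is $l$ such that for each $u\in X^l$, either
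$\sigma(vu)>\sigma(v)$, or $\psi vuu'$ is affine for all sufficiently
long words $u'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:slope}, we can choose $l$ such that
$f_v(t+d^l)>f_v(t)$ for all $t$. Put $\rho=\rho_vd^l$, and let $n$ be
large. Then $f_v(d^{n+l})=\rho d^n$. So $e_j\circ\psi v\in V_{n+l}$
for $j<\rho d^n$, while
\[e_{\rho d^n}\circ\psi v\in E_{d^{n+l}+d^l}=V_{n+l}+V_l\,e_{d^{n+l}}.\]
Fix $u\in X^l$ and put $\phi=\psi vu$. Composition with $u$ maps
$V_{n+l}$ to $V_n$, maps $V_l$ to the constants, and maps
$e_{d^{n+l}}$ to $e_{d^n}$. Hence, for some $c_n\in\Bbbk$,
\begin{equation}\label{eq:leading}
e_j\circ\phi\in V_n\quad(j<\rho d^n),\qquad
e_{\rho d^n}\circ\phi\in c_ne_{d^n}+V_n.
\end{equation}
Thus $f_{vu}(d^n)\ge\rho d^n$, with equality exactly when $c_n\ne 0$.
By Lemma~\ref{lem:slope}, either $\sigma(vu)>\sigma(v)$, or
$c_n\ne 0$ for all large $n$.

Consider the second case. The number $\rho d^n$ has one non-zero
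digit, so $e_{j+\rho d^n}=e_je_{\rho d^n}$ for $j<\rho d^{n-1}$. For
these $j$, \eqref{eq:leading} gives
\[e_{j+\rho d^n}\circ\phi\in c_n(e_j\circ\phi)e_{d^n}+V_n.\]
By~\eqref{eq:product}, this says that
$M_\phi(i+d^n,j+\rho d^n)=c_nM_\phi(i,j)$ for all $i\ge 0$.

Apply Lemma~\ref{lem:recurrence} with $\kappa=\rho/d$. Fix a large
$n$, and put $r=\rho d^n$. We get $c\ne 0$ such that
$M_\phi(i+d^n,j+r)=cM_\phi(i,j)$ for all $i,j\ge 0$. Also
$M_\phi(i+d^n,j)=0$ for $j<r$, by~\eqref{eq:leading}. So the rows of
$M_\phi$ satisfy $R_{i+d^n}=cT^rR_i$. For $u'\in X^n$,
equations~\eqref{eq:rows} and~\eqref{eq:product} now give
\[\Delta_{\phi(u'w)}(T)=
\Bigl(\sum_{i<d^n}e_i(u')R_i(T)\Bigr)\Delta_w(cT^r).\]
Hence $\phi u'$ is affine for all words $u'$ of length $n$, and
therefore for all longer words.
\end{proof}

\begin{lemma}\label{lem:point}
If the sequence $a_j=e_j(w)$ is $q$-automatic for a point
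$w\in X^\omega$, then $\Delta_w$ is rational.
\end{lemma}

\begin{proof}
We have $a_{j+d^n}=a_{d^n}a_j$ for $j<d^n$. If $a_{d^n}\ne 0$ for all
large $n$, apply Lemma~\ref{lem:recurrence} to $M(i,j)=a_j$ with
$\rho=\kappa=1$. It gives $n$ and $c$ with $a_{j+d^n}=ca_j$ for all
$j$, so $\Delta_w$ is rational.

Otherwise, the sequence vanishes on infinitely many intervals
$[d^n,2d^n)$. If $\Delta_w$ is not a polynomial, then the
$q$-recognizable set
\[S=\{j\ge 1\;:\;a_j\ne 0,\text{ and }a_i=0\text{ whenever }j/2<i<j\}\]
is infinite. Let $j\in S$, and let $j'$ be obtained from $j$ by
replacing all base-$d$ digits except the leading one by zeros. Then
$a_{j'}\ne 0$ and $j'>j/2$, so $j'=j$. Thus $S\subset\Omega$, and $S$
misses every interval $(d^n,2d^n)$. This contradicts
Lemma~\ref{lem:pumping}(2).
\end{proof}

\begin{proposition}\label{pr:finite}
If $\Bbbk$ is finite and $M_\psi$ is $q$-automatic, then $\psi\in\VB$.
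\end{proposition}

\begin{proof}
We claim that for every $v$ the maps $\psi vv'$ are affine for all
sufficiently long $v'$. Let $C$ be an upper bound for the slopes, from
Lemma~\ref{lem:bounded}. The claim follows from
Lemma~\ref{lem:dichotomy} by induction on the size of the finite set
$\Omega\cap[\sigma(v),C]$. Taking the empty word, we see that $\psi v$
is affine for all sufficiently long $v$.

Let $\psi v=(F,c,r)$. If $\B$ is not binomial, then $F$ is a
polynomial by Proposition~\ref{pr:root}. Suppose that $\B$ is
binomial. The coefficients of $F$ form a row of $M_{\psi v}$, so they
are $q$-automatic. Those of $1/\ell_\beta(cT^r)$ are eventually
periodic. Series with $q$-regular coefficients are closed under
products~\cite[Section~16.4]{as:book}. By~\eqref{eq:Fbinomial}, the
coefficients of $\Delta_{\psi(vw_0)}$ are therefore $q$-automatic.
This series is rational by Lemma~\ref{lem:point}, and so is $F$.
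\end{proof}

\subsection{Arbitrary fields}

Let $R$ be a subring of $\Bbbk$ containing $R_\B$. A homomorphism
$\chi$ from $R$ to a field sends $\B$ to a marked basis $\B^\chi$ over
that field. The matrix of a map $\phi$ with respect to $\B^\chi$ is
obtained by applying $\chi$ to the entries of $M_\phi$.

\begin{lemma}\label{lem:lifting}
Consider a non-empty family of homomorphisms $\chi$ from $R$ to fields
whose kernels have zero intersection. If
$\psi\in\mathcal{V}(\B^\chi)$ for all $\chi$ in the family, then
$\psi\in\VB$.
\end{lemma}

\begin{proof}
The point is to find one level of the tree that serves for all $\chi$.
Write $\psi v=u_v\psi^v$, where $u_v$ is the longest common prefix of
the points of $\psi(vX^\omega)$. The maps $\psi^v$ do not depend on
the basis. By Lemma~\ref{lem:affine}, for each $\chi$ and all
sufficiently long $v$, the map $\psi^v$ is rational affine with
respect to $\B^\chi$, of degree less than $d$.

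Fix one $\chi$, and let $\theta=\psi^v$ be such a map. For
$v'\in X^n$, the degree of $\theta v'$ lies in $[d^n,d^{n+1})$. So the
longest common prefix $u'$ of its image has length exactly $n$, and
$\psi^{vv'}=\theta_{u',v'}$. The map $\theta$ is finite-state, by
Proposition~\ref{pr:easy} and Theorem~\ref{th:dependent}.
Consequently, the set $\{\psi^v:v\in X^*\}$ is finite.

Choose $N$ such that each map $\psi^v$ with $|v|\ge N$ equals
$\psi^{v'}$ for infinitely many words $v'$. Let $\theta$ be one of
these maps. It is rational affine with respect to \emph{every}
$\B^\chi$. Its degree $r$ is the inverse of the measure of its image,
so it does not depend on $\chi$. Put $c=M_\theta(1,r)\in R$. Then
$c\ne 0$, and the identities $R_{i+1}=cT^rR_i$ between the rows of
$M_\theta$ hold after applying any $\chi$. Hence they hold over $R$,
and $\theta=(F,c,r)$ is affine with respect to $\B$.

If $\B$ is not binomial, then $F$ is a polynomial. If it is binomial,
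then the coefficients of $F$ lie in the finite field $R_\B$, on which
$\chi$ is injective. Their images are eventually periodic, so $F$ is
rational. Thus $\psi v$ is rational affine whenever $|v|\ge N$.
\end{proof}

Recall that the maximal ideals of a finitely generated integral domain
have finite residue fields and zero intersection.

\begin{theorem}\label{th:main}
Let $\Bbbk$ be any field, let $\B$ be any marked basis of $\Bbbk^X$,
and let $q\ge 2$ be multiplicatively independent of $d=|X|$. The
following conditions on a homeomorphism $\psi$ of $X^\omega$ are
equivalent.
\begin{enumerate}
\item The matrix $A_\psi$ is $q$-regular.
\item The matrix $A_\psi$ is automatic in every base.
\item The homeomorphism $\psi$ belongs to $\VB$.
\end{enumerate}
For $\psi\in\autxs$ they hold if and only if all sections of $\psi$ on
some level belong to the group $\Gamma_\B$ of Theorem~\ref{th:gamma}.
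\end{theorem}

\begin{proof}
By Proposition~\ref{pr:easy}, (3) implies (2), and clearly (2)
implies~(1). Suppose that $M_\psi$ is $q$-regular. Choose a finite
subset of its $q$-kernel that contains $M_\psi$ and spans the kernel.
Express the $q^2$ first decimations of each chosen matrix as linear
combinations of the chosen matrices. Let $R$ be the ring generated by
$R_\B$ and the coefficients of these combinations.

Modulo any maximal ideal of $R$, the matrix $M_\psi$ is $q$-regular
over a finite field, hence $q$-automatic.
Proposition~\ref{pr:finite} and Lemma~\ref{lem:lifting} give
$\psi\in\VB$.
\end{proof}

Combining this with Theorem~\ref{th:dependent}, we get a form of the
theorem of~\cite{glns} in which the base is not prescribed.

\begin{corollary}
Over any field, a homeomorphism $\psi$ is finite-state if and only if
$A_\psi$ is $q$-regular for at least one integer $q\ge 2$. Over a
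finite field, $g\in\autxs$ is finite-state if and only if $A_g$ is
automatic in at least one base.
\end{corollary}

\begin{examp}\label{ex:walsh}
Let $d=2$ and $\mathop{\mathrm{char}}\Bbbk\ne 2$. No basis is binomial,
and $\mu_\B\subset\{1,-1\}$. The rotation by $-1$, if it exists,
changes only the first letter. So $\VB$ is Thompson's group
$V=\mathcal{V}_2$ for every marked basis, for instance for the Walsh
basis.
\end{examp}

\begin{examp}
Let $X=\Bbbk=\mathbb{F}_p$, and consider the basis
$e_i(x)=\binom{p-1-x}{i}$ of~\cite[Section~5.2]{glns}. Here
$P_x=(1+T)^{p-1-x}$. The basis is binomial, with $\alpha=0$ and
$\beta=1$, and $\Gamma_\B$ is generated by the adding machine. Identify
$X^\omega$ with $\Z_p$. If $q$ is not a power of $p$, then
$g\in\autxs$ has a $q$-automatic matrix if and only if
$z\mapsto g(z)-z$ is a locally constant function with values in $\Z$.
\end{examp}

\begin{examp}
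For the Kaloujnine basis $e_i(x)=x^i$ over $\mathbb{F}_p$ we have
$P_x=(1-xT)^{p-1}$. For odd $p$ it is not binomial, and
$\Gamma_\B=\mathbb{F}_p^\times$ acts by multiplying all letters by the
same scalar. Suppose that all permutations in the portrait of $g$ are
powers of $x\mapsto x+1$, so that $A_g$ is one of the uni-triangular
matrices of~\cite{glns}. Then $A_g$ is automatic in a base that is not
a power of $p$ if and only if all sections of $g$ on some level are
trivial.
\end{examp}

\begin{examp}
For $d=2$ and any field, $\Gamma_\B$ is either torsion-free or acts on
the first letter only. The generators $b,c,d$ of the Grigorchuk group
are involutions that do not act on the first letter only, and each of
them has one of the three as a section on every level. So, for every
field and every marked basis, their matrices are $q$-regular exactly
when $q$ is a power of $2$.
\end{examp}

\section{Generating series}

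We need two known theorems. The first is the two-dimensional form of
Christol's theorem, due to Salon: a matrix over a finite field of
characteristic $p$ is $p$-automatic if and only if its generating
series is algebraic~\cite[Theorem~14.4.2]{as:book}.

A power series over a field of characteristic zero is \emph{D-finite}
if, with respect to each variable, it satisfies a non-trivial
homogeneous linear differential equation with polynomial
coefficients~\cite{lipshitz}. The second theorem
is~\cite[Corollary~1.3]{bcnz}: if $\sum a_{ij}\xi^i\eta^j$ is
D-finite, the $a_{ij}$ are $S$-integers of a number field for a finite
set of places $S$, and the logarithmic Weil height of $a_{ij}$ is
$o(i+j)$, then the series is rational.

\begin{theorem}\label{th:series}
Suppose that $\Bbbk$ has characteristic zero, or that $d$ is not a
power of its characteristic. Let $\psi$ be a homeomorphism of
$X^\omega$. The following conditions are equivalent.
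\begin{enumerate}
\item The series $\sum A_\psi(i,j)\xi^i\eta^j$ is algebraic over
$\Bbbk(\xi,\eta)$.
\item This series is rational.
\item The homeomorphism $\psi$ belongs to $\VB$.
\end{enumerate}
In characteristic zero they are also equivalent to the series being
D-finite.
\end{theorem}

\begin{proof}
Put $G=\sum M_\psi(i,j)\xi^i\eta^j$. If $\psi\in\VB$, then $G$ is
rational by Proposition~\ref{pr:easy}. A rational series is algebraic,
and in characteristic zero it is D-finite.

Suppose that $G$ is algebraic. Let $R$ be generated by $R_\B$, the
coefficients of a non-trivial polynomial equation for $G$, and the
inverse of one non-zero coefficient. In characteristic zero, adjoin
also $1/d$. Modulo any maximal ideal of $R$, the series $G$ is
algebraic over a finite field of some characteristic $p$, and $d$ is
not a power of $p$. So the reduced matrix is $p$-automatic, where $p$
and $d$ are multiplicatively independent.
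Proposition~\ref{pr:finite} and Lemma~\ref{lem:lifting} give
$\psi\in\VB$.

Suppose next that $\Bbbk$ is a number field and $G$ is D-finite. Write
$G=\sum_jg_j(\xi)\eta^j$. The $g_j$ are polynomials, since the columns
of $M_\psi$ are finitely supported. The differential equation in
$\eta$ gives, for large $j$, a recurrence
\[\sum_{l=0}^LC_l(\xi,j)g_{j-l}(\xi)=0,\]
where the $C_l$ are polynomials in two variables and $C_0\ne 0$. For
large $j$, the polynomial $C_0(\xi,j)$ in $\xi$ is non-zero. Hence
$\deg g_j\le\max_{1\le l\le L}\deg g_{j-l}+O(1)$, and
$\deg g_j=O(j)$. In other words, $e_j\circ\psi\in V_n$ for some
$n=O(\log(j+2))$.

By~\eqref{eq:entry}, every non-zero entry of column $j$ is a sum of
$d^n$ products, each of $O(\log(j+2))$ factors from one fixed finite
set. So all the entries are $S$-integers for one finite set of places
$S$, which contains the archimedean ones. At each place of $S$, the
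absolute value of $M_\psi(i,j)$ is at most $(j+2)^{O(1)}$. Its height
is therefore $O(\log(j+2))$. By the theorem of~\cite{bcnz}, $G$ is
rational, and so $\psi\in\VB$.

Finally, let $G$ be D-finite over any field of characteristic zero.
Let $R$ be the $\mathbb{Q}$-algebra generated by $R_\B$, the
coefficients of the two differential equations, and the inverse of a
non-zero coefficient of each. The maximal ideals of $R$ have zero
intersection, their residue fields are number fields, and the
reductions of $G$ are D-finite. The previous case and
Lemma~\ref{lem:lifting} give $\psi\in\VB$.
\end{proof}

The assumption on $d$ cannot be omitted. For $d=2$ and
$\Bbbk=\mathbb{F}_2$, the generators $b,c,d$ of the Grigorchuk group
have algebraic series~\cite[Section~5.4]{glns}, but do not belong to
$\VB$. In characteristic zero, Example~\ref{ex:walsh} gives the
following description of Thompson's group.

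\begin{corollary}
Fix any marked basis of $\mathbb{C}^{\{0,1\}}$. A homeomorphism of
$\{0,1\}^\omega$ belongs to Thompson's group $V$ if and only if the
generating series of its matrix is D-finite.
\end{corollary}

\end{document}
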